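\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill $\Box$\medskip}
\newcommand{\cK}{{\cal K}}
\newcommand{\AF}{\mathrm{AF}}

\title{Stability of $C^*$-algebras of graphs by counting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Hjelmborg's characterization of stability for
$C^*$-algebras of locally finite graphs. The comparison of projections at
the heart of the theorem is obtained by counting the paths that leave a
finite set of vertices. No ideal theory, lifting result or general
stability criterion is used. The proof applies to all countable graphs,
and it shows that stability can be read off from ratios of path counts.
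\end{abstract}

\section{Introduction}

A countable directed graph $E$ determines a $C^*$-algebra $C^*(E)$,
generated by a projection $P_v$ for each vertex and a partial isometry
$S_e$ for each edge (cf.\ \cite{KPRR,KPR,FLR}). One calls $C^*(E)$ {\em
stable} when it is isomorphic to its tensor product with the algebra $\cK$
of compact operators on $\ell^2$. Non-zero unital quotients and non-zero
bounded traces obstruct stability. For locally finite graphs without
sinks, J.~Hjelmborg proved in \cite[Theorem 2.14]{Hj} that there are no
other obstructions, and he expressed this in terms of the graph. Our goal
is a simpler proof of that theorem, with all five of its equivalent
conditions. The results of \cite{Hj} on pure infiniteness are not
considered here.

M.~Tomforde reorganized the proof and extended the theorem to all countable
graphs in \cite[Theorem 3.2]{Tom}, and his argument was adapted to Leavitt
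path algebras in \cite{APS}. The hard step is to find, for a finite set $V$
of vertices, a finite set $W$ disjoint from $V$ such that
\begin{equation}\label{move}
\sum_{v\in V}P_v\lesssim\sum_{w\in W}P_w .
\end{equation}
Both \cite{Hj} and \cite{Tom} identify an $\AF$-quotient by means of the
ideal theory of $C^*(E)$, and solve (\ref{move}) in that quotient by
B.~Blackadar's theorem on $\AF$-algebras without bounded traces \cite{Bla}.
They lift the solution by \cite[Lemma 2.6]{Hj}, which rests on L.~Brown's
theorem \cite{Bro} and on Cuntz comparison of positive elements, and they
remove the resulting error term by a separate induction. Stability then
follows from the criterion of Hjelmborg and M.~R{\o}rdam
\cite[Theorem 3.3]{HR}. The general theorems of \cite{OPR,Rob} offer
another route to the equivalence of stability with the absence of the two
obstructions, but one must first establish a comparison property or a bound
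on the nuclear dimension.

None of these results is used below. In section \ref{exit} we write the
vertex projections of a suitable finite set as sums over the edges leaving
the set, with path counts as coefficients. In section \ref{stability} we
obtain (\ref{move}) by comparing these coefficients, directly in $C^*(E)$.
The comparison fails at only finitely many vertices, for otherwise the
normalized path counts accumulate at a bounded graph-trace. The same
decomposition turns graph-traces into traces (section \ref{graphtrace}),
and an Eilenberg swindle leads from (\ref{move}) to stability (section
\ref{projections}). Sinks and infinite emitters cause no extra work, so we
allow them.

Several ingredients are borrowed. Left-finite vertices, the subgraph $S$,
the two quotients in the proof of (c) $\Rightarrow$ (d), and the device of
moving a left-infinite vertex to a distant predecessor come from \cite{Hj}.
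Matrix units indexed by paths are as in \cite[Corollary 2.3]{KPR}. Taking
limits of normalized path counts is the method of A.~Vershik and S.~Kerov
\cite{VK}, and it stands in for Blackadar's theorem. Lemma \ref{swindle} is
a special case of the Hjelmborg--R{\o}rdam criterion, proved by a classical
absorption trick (compare \cite{Bro}). What we add is the count in
(d$'$) $\Rightarrow$ (e), which replaces the passage to a quotient, the
lifting and the induction.

\section{Stability of $C^*$-algebras of graphs}

\subsection{Preliminaries}

Let $E=(E^0,E^1,r,s)$ be a graph with countably many vertices and edges,
where an edge $e$ runs from $s(e)$ to $r(e)$. A vertex is {\em regular} if
it emits a finite non-zero number of edges, and {\em singular} otherwise.
Thus a locally finite graph without sinks has only regular vertices. Paths
$e_1e_2\cdots$ satisfy $r(e_j)=s(e_{j+1})$ and are finite unless we say
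otherwise. Vertices count as paths of length zero. A {\em cycle} is a path
$\alpha$ of positive length with $s(\alpha)=r(\alpha)$.

The algebra $C^*(E)$ is universal for mutually orthogonal projections
$P_v$ and partial isometries $S_e$ with mutually orthogonal ranges such
that
\begin{equation}\label{CK}
S_e^*S_e=P_{r(e)},\qquad S_eS_e^*\le P_{s(e)},\qquad
P_v=\sum_{s(e)=v}S_eS_e^*\quad\mbox{for $v$ regular}.
\end{equation}
Put $S_\alpha=S_{e_1}\cdots S_{e_k}$ for $\alpha=e_1\cdots e_k$, put
$S_v=P_v$, and put $P_V=\sum_{v\in V}P_v$ for finite $V\subseteq E^0$. We
need only the following basic facts (cf.\ \cite{KPR,FLR}). Each $P_v$ is
non-zero, and the $P_V$ form an approximate unit. We have
$S_\alpha^*S_\alpha=P_{r(\alpha)}$ and $S_\alpha S_\alpha^*\le
P_{s(\alpha)}$, and $S_\alpha^*S_\beta=0$ unless one of $\alpha,\beta$ is
an initial segment of the other. The elements $S_\alpha S_\beta^*$ with
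$r(\alpha)=r(\beta)$ span a dense subspace.

For projections, $p\lesssim q$ means that $p$ is Murray--von Neumann
equivalent to a subprojection of $q$. We write $[p]$ for the equivalence
class of $p$, add classes by direct sum, and write $[p]\le[q]$ when
$p\lesssim q$. Then $[p+q]=[p]+[q]$ for orthogonal $p,q$, and
$[P_{r(\alpha)}]\le[P_{s(\alpha)}]$ for every path $\alpha$. A {\em bounded
trace} is a bounded positive functional $\tau$ with
$\tau(x^*x)=\tau(xx^*)$ for all $x$.

Let $L(v)$ be the set of vertices from which there is a path to $v$. The
vertex $v$ is {\em left-finite} if $L(v)$ is finite, and {\em
left-infinite} otherwise. Call $X\subseteq E^0$ {\em left-closed} if
$L(v)\subseteq X$ for all $v\in X$. In that case $E|X$ denotes the graph
with vertex set $X$ and edge set $r^{-1}(X)$. The left-finite vertices form
a left-closed set, and so does
\[
S^0=\{v\colon v\mbox{ lies on an infinite path whose vertices are all
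left-finite}\}.
\]
Put $S=E|S^0$. Every vertex of $S^0$ emits an edge into $S^0$. We shall
refer to the condition
\begin{itemize}
\item[$(*)$] Every left-finite vertex is regular and lies on no cycle.
\end{itemize}
For a locally finite graph without sinks, $(*)$ just says that there are no
left-finite cycles.

Finally, let $n(X,w)$ be the number of paths that start in $X\subseteq E^0$
and end at $w$. Write $n(v,w)=n(\{v\},w)$ and $n(w)=n(E^0,w)$. If $(*)$
holds and $w$ is left-finite, then $1\le n(w)<\infty$. Indeed, a path
ending at $w$ stays in the finite set $L(w)$ and repeats no vertex, and
each vertex of $L(w)$ emits finitely many edges.

\subsection{Stability and projections}\label{projections}

We use Hilbert modules, and the standard isomorphisms $\cK(A)\cong A$ and
$\cK(A\oplus A\oplus\cdots)\cong A\otimes\cK$ for their algebras of compact
operators (cf.\ \cite{Lance}).

\begin{lemma}\label{swindle}
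Assume that each finite $V\subseteq E^0$ is disjoint from some finite
$W\subseteq E^0$ with $P_V\lesssim P_W$. Then $A=C^*(E)$ is stable.
\end{lemma}

\bproof
Let $v_1,v_2,\ldots$ list each vertex infinitely often. As right Hilbert
$A$-modules, $A=\bigoplus_vP_vA$, and hence
\[
H:=A\oplus A\oplus\cdots\cong\bigoplus_jP_{v_j}A .
\]
Applying the assumption to $\{v_j\}\cup W_1\cup\dots\cup W_{j-1}$, choose
recursively pairwise disjoint finite sets $W_j$ with $P_{v_j}\lesssim
P_{W_j}$. Then $P_{v_j}A$ is isomorphic to an orthogonal summand of
$P_{W_j}A$. Summing over $j$, we get $A\cong H\oplus Y$ for some Hilbert
module $Y$. Therefore
\[
A\cong H\oplus Y\cong H\oplus H\oplus Y\cong H\oplus A\cong H,
\]
and passing to compact operators gives $A\cong A\otimes\cK$.
\eproof

\subsection{Exit paths}\label{exit}

Let $U\subseteq E^0$ be finite and left-closed, so that its vertices are
left-finite. Put
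\[
\partial U=\{e\in E^1\colon s(e)\in U,\ r(e)\notin U\}.
\]
An {\em exit path} of $U$ is a path whose last edge belongs to
$\partial U$. Let $\Pi(U)$ be the set of exit paths. Under $(*)$ both
$\partial U$ and $\Pi(U)$ are finite.

\begin{lemma}\label{expand}
Assume $(*)$ and let $U$ be finite and left-closed. Then
$S_\alpha^*S_\beta=0$ for distinct $\alpha,\beta\in\Pi(U)$, and
\begin{align}
P_v&=\sum_{\gamma\in\Pi(U),\ s(\gamma)=v}S_\gamma S_\gamma^*
&&\mbox{for }v\in U,\label{paths}\\
[P_X]&=\sum_{e\in\partial U}n(X,s(e))\,[P_{r(e)}]
&&\mbox{for }X\subseteq U.\label{count}
\end{align}
\end{lemma}

\bproof
All vertices of an exit path except the last one lie in $U$. So no exit
path is a proper initial segment of another, which gives the first claim.
To get (\ref{paths}), start from $P_v$ and keep replacing any term $S_\mu
S_\mu^*$ having $r(\mu)\in U$ by $\sum_{s(e)=r(\mu)}S_{\mu e}S_{\mu e}^*$.
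This is allowed because the vertices of $U$ are regular, and it ends
because $U$ is finite and contains no cycle. Now sum (\ref{paths}) over
$v\in X$. There are $n(X,s(e))$ terms with last edge $e$, and each is
equivalent to $P_{r(e)}$. This gives (\ref{count}).
\eproof

\subsection{Graph-trace}\label{graphtrace}

\begin{definition}
Let $E$ be a graph whose vertices are all regular. A graph-trace on $E$ is
a function $g\colon E^0\to[0,\infty)$ satisfying
\begin{equation}\label{harmonic}
g(v)=\sum_{s(e)=v}g(r(e))
\end{equation}
at every vertex $v$. It is called bounded when $\sum_vg(v)$ is finite.
\end{definition}

\begin{lemma}\label{trace}
Assume that $E$ satisfies $(*)$ and that all its vertices are left-finite.
Then $C^*(E)$ is $\AF$, and for each bounded graph-trace $g$ there is a
bounded trace $\tau$ on $C^*(E)$ with $\tau(P_v)=g(v)$ for all $v$.
\end{lemma}

\bproof
Choose finite left-closed sets $U_1\subseteq U_2\subseteq\cdots$ with union
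$E^0$ such that $r(\partial U_k)\subseteq U_{k+1}$. By Lemma \ref{expand},
the elements $S_\alpha S_\beta^*$ with $\alpha,\beta\in\Pi(U_k)$ and
$r(\alpha)=r(\beta)$ are matrix units for a finite dimensional
$C^*$-algebra $A_k$. It has unit $P_{U_k}$ and one simple summand for each
vertex of $r(\partial U_k)$. Define a trace on $A_k$ by $\tau_k(S_\alpha
S_\beta^*)=\delta_{\alpha,\beta}\,g(r(\alpha))$.

Let $\mu,\nu$ be paths with the same range $v\in U_k$, and let $\gamma$ run
through the exit paths of $U_k$ that start at $v$. The expansion that gave
(\ref{paths}), carried out with (\ref{harmonic}), gives
$g(v)=\sum_\gamma g(r(\gamma))$. Hence
\[
S_\mu S_\nu^*=\sum_\gamma S_{\mu\gamma}S_{\nu\gamma}^*\in A_k,
\qquad \tau_k(S_\mu S_\nu^*)=\delta_{\mu,\nu}\,g(v).
\]
It follows that $A_k\subseteq A_{k+1}$, that $\tau_{k+1}$ extends $\tau_k$,
and that $\bigcup_kA_k$ is dense. So $C^*(E)$ is $\AF$. Since
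$\|\tau_k\|=\tau_k(P_{U_k})\le\sum_vg(v)$, the $\tau_k$ have a common
extension to a bounded trace.
\eproof

\subsection{Stability}\label{stability}

For locally finite graphs without sinks, (a)--(e) below are the five
conditions of \cite[Theorem 2.14]{Hj}. Condition (d$'$) is the intermediate
step of our proof.

\begin{theorem}\label{main}
For a countable directed graph $E$ the following are equivalent.
\begin{itemize}
\item[(a)] $C^*(E)$ is stable.
\item[(b)] $C^*(E)$ has neither a non-zero unital quotient nor a non-zero
bounded trace.
\item[(c)] $C^*(E)$ has neither a non-zero unital quotient nor an
$\AF$-quotient carrying a non-zero bounded trace.
\item[(d)] $E$ satisfies $(*)$, and every bounded graph-trace on $S$ is
zero.
\item[(d$'$)] $E$ satisfies $(*)$, and for each finite $V\subseteq E^0$ the
set
\[
B_V=\{w\colon w\mbox{ is left-finite and }n(V,w)>\tfrac12n(w)\}
\]
is finite.
\item[(e)] Each finite $V\subseteq E^0$ is disjoint from some finite
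$W\subseteq E^0$ with $P_V\lesssim P_W$.
\end{itemize}
\end{theorem}

\bproof

{\bf (a) $\Rightarrow$ (b):} This is standard. Write $A=C^*(E)\cong
A\otimes\cK$. Isometries of $\ell^2$ with mutually orthogonal ranges give
multiplier isometries $t_1,t_2,\ldots$ of $A$ with mutually orthogonal
ranges, such that $\|at_j\|\to0$ for all $a\in A$. If $\tau$ is a bounded
trace and $0\le a\le1$, then $k\tau(a)=\tau(\sum_{j\le
k}t_jat_j^*)\le\|\tau\|$ for all $k$, so $\tau=0$. If $\pi$ is a quotient
map with $\pi(a)=1$, then $\pi(t_ja)=\pi(at_ja)$ is a sequence of
isometries tending to $0$, so the quotient is zero.

\medskip
{\bf (b) $\Rightarrow$ (c):} Compose the trace with the quotient map.

\medskip
{\bf (c) $\Rightarrow$ (d):} Let $X$ be a non-empty left-closed set such
that every regular vertex in $X$ emits an edge into $X$. Extend the
generators of $C^*(E|X)$ by putting $P_v=0$ for $v\notin X$ and $S_e=0$ for
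$r(e)\notin X$. The relations (\ref{CK}) for $E$ then hold, because a
vertex outside $X$ emits no edge into $X$, and a regular vertex in $X$ is
still regular in $E|X$. By universality, $C^*(E|X)$ is a non-zero quotient
of $C^*(E)$.

If a left-finite vertex $v$ is singular or lies on a cycle, we may take
$X=L(v)$, and the quotient has the unit $P_X$. So (c) implies $(*)$. If $S$
has a non-zero bounded graph-trace, we may take $X=S^0$. Lemma \ref{trace}
applies to $S$ and shows that the quotient is $\AF$ with a non-zero bounded
trace, contrary to (c).

\medskip
{\bf (d) $\Rightarrow$ (d$'$):} For left-finite $w$ put
$g_w(v)=n(v,w)/n(w)$. This function has total sum $1$ and vanishes at the
left-infinite vertices. Sorting paths by their first edge shows that it
satisfies (\ref{harmonic}) at every $v\ne w$.

Suppose that $B_V$ is infinite. By a diagonal argument there are distinct
$w_1,w_2,\ldots\in B_V$ such that $g_{w_k}$ converges pointwise to a
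function $g$. Then $\sum_vg(v)\le1$ and $\sum_{v\in V}g(v)\ge\frac12$.
Moreover $g$ vanishes at the left-infinite vertices. It satisfies
(\ref{harmonic}) at the left-finite ones, since there the sum is finite.
Thus a vertex where $g>0$ is left-finite and emits an edge to another such
vertex, so it belongs to $S^0$. Hence $g$ restricts to a non-zero bounded
graph-trace on $S$, contrary to (d).

\medskip
{\bf (d$'$) $\Rightarrow$ (e):} Let $V$ be finite and put $B=B_V$. The set
$V\cup r(s^{-1}(B))$ is finite. Let $U$ be the union of the sets $L(u)$,
where $u$ runs through its left-finite members. Then $U$ is finite and
left-closed, and the vertices of $V\setminus U$ are left-infinite. For
$e\in\partial U$ there are two possibilities.
\begin{itemize}
\item If $s(e)\in B$, then $r(e)$ is left-infinite, since otherwise it
would lie in $U$.
\item If $s(e)\notin B$, then at most half of the paths ending at $s(e)$
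start in $V$. All of them start in $U$, so
$n(V\cap U,s(e))\le n(U\setminus V,s(e))$.
\end{itemize}
Comparing (\ref{count}) for $X=V\cap U$ and for $X=U\setminus V$ term by
term, we get
\[
[P_V]\le[P_{U\setminus V}]
+\sum_{e\in\partial U,\ s(e)\in B}n(V\cap U,s(e))\,[P_{r(e)}]
+\sum_{v\in V\setminus U}[P_v].
\]
The two sums together have the form $[P_{u_1}]+\dots+[P_{u_m}]$ with
left-infinite vertices $u_i$, possibly repeated. As each $L(u_i)$ is
infinite, we can choose distinct vertices $w_i\in L(u_i)$ outside $U\cup
V$. Then $[P_{u_i}]\le[P_{w_i}]$. So $W=(U\setminus
V)\cup\{w_1,\ldots,w_m\}$ is disjoint from $V$, and $P_V\lesssim P_W$.

\medskip
{\bf (e) $\Rightarrow$ (a):} This is Lemma \ref{swindle}.
\eproof

\subsection{Remarks}

In \cite{Tom} the graph condition is phrased on all of $E$. It requires
that no left-finite vertex lie on a cycle, and that there be no non-zero
summable $g\colon E^0\to[0,\infty)$ with $g(v)\ge\sum_{s(e)=v}g(r(e))$ for
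all $v$ and with equality at the regular vertices. This agrees with (d).
Such a $g$ is non-increasing along paths, so it vanishes at the
left-infinite vertices. Under $(*)$ it is then supported in $S^0$, as in
the proof of (d) $\Rightarrow$ (d$'$), and so (d) forces $g=0$. Conversely,
a non-zero bounded graph-trace on $S$, extended by zero, is such a
function. If there are no left-finite cycles but $(*)$ fails, choose a
left-finite singular vertex $w$ with $L(w)$ minimal. The other vertices of
$L(w)$ are then regular, and $v\mapsto n(v,w)$ is such a function.

The proof of (d) $\Rightarrow$ (e) needs only the relations
$[P_v]=\sum_{s(e)=v}[P_{r(e)}]$ for regular $v$ and
$[P_{r(e)}]\le[P_{s(e)}]$. It is therefore valid for Leavitt path algebras
as well (cf.\ \cite{APS}).

\subsection{Example}

Let $E$ have vertices $0,1,2,\ldots$ and $m_k$ edges from $k$ to $k+1$,
where $1\le m_k<\infty$. Put $d_0=1$ and $d_k=m_0\cdots m_{k-1}$. Every
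vertex is left-finite, and $n(j,k)=d_k/d_j$ for $j\le k$. Hence
\[
\frac{n(j,k)}{n(k)}=\frac{d_j^{-1}}{d_0^{-1}+\dots+d_k^{-1}},
\]
and by (d$'$), $C^*(E)$ is stable exactly when $\sum_kd_k^{-1}$ diverges.

\end{document}
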